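\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dV}{\,d\mathrm{Vol}_g}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assump}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the singular Yamabe flow]
{A short proof of long-time existence of the Yamabe flow on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
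\subjclass[2020]{53E99; 58J35; 35K59}

\begin{abstract}
We give a short proof of the theorem of Lye and Vertman that the normalized
Yamabe flow exists for all time on admissible singular spaces. The flow is
constructed as a limit of smooth Dirichlet problems. The main tool is one
identity for the $L^{n/2}$-norm of the curvature above a moving level, which
gives a pointwise curvature bound without iteration, in all dimensions at once.
The sign of the Yamabe constant plays no role, and Schauder estimates on the
singular space are needed only for the final H\"older regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Hamilton's normalized Yamabe flow \cite{Ham} deforms a metric $g_0$ of finite
volume within its conformal class by
\begin{equation}\label{eq:YF}
\partial_t g=-(S-\rho)g,\qquad \rho:=\Vol_g(M)^{-1}\int_M S\dV,
\end{equation}
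where $S$ denotes the scalar curvature of $g$. On closed manifolds the flow
exists for all time, and its convergence was studied by Ye \cite{Ye},
Schwetlick and Struwe \cite{SS} and Brendle \cite{Br}.
\medskip

On spaces with edge singularities, Bahuaud and Vertman \cite{BV1,BV2} constructed
the flow and treated the case of negative Yamabe constant. Lye and Vertman
\cite{LV} proved long-time existence for positive Yamabe constant on a general
class of incomplete manifolds, assuming parabolic Schauder estimates. Carron, Lye
and Vertman \cite[\S\S2--3]{CLV} later removed the Schauder estimates and the
lower bound on the initial curvature, for compact Ahlfors regular spaces with
positive Yamabe constant. They obtain the short-time solution from the theory of
sectorial operators and extend it by modifying the argument of \cite{LV}, from
which they quote curvature estimates.
\medskip

We give a self-contained proof of the following statement. Its assumptions are
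explained in the next subsections.

\begin{Thm}\label{main}
Let $(M,g_0)$ be a connected\footnote{Connectedness is implicit in \cite{LV},
where it enters through a Poincar\'e inequality. The theorem fails for two
disjoint round spheres of different radii.} Riemannian manifold of dimension
$n\geq3$, with scalar curvature $S_0$. Assume that
\begin{enumerate}
\item $(M,g_0)$ is admissible;
\item $S_0\in L^q(M)$ for some $q>\frac n2$, and $(S_0)_-\in L^\infty(M)$.
\end{enumerate}
Then the normalized Yamabe flow $g=u^{\frac4{n-2}}g_0$ exists for all $t\geq0$,
and each $(M,g(t))$ is admissible. For every $T<\infty$ there is a constant $C$
such that
\begin{equation}\label{eq:main}
C^{-1}\leq u\leq C,\qquad \norm{u(t)}_{H^1(M)}\leq C,\qquad
-C\leq S\leq \frac Ct\qquad(0<t\leq T).
\end{equation}
If moreover
\begin{enumerate}\setcounter{enumi}{2}
\item $(M,g_0)$ satisfies parabolic Schauder estimates, and
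$S_0\in C^{1,\alpha}(M)$,
\end{enumerate}
then $u\in C^{3,\alpha}(M\times[0,T])$ for every $T<\infty$.
\end{Thm}

The main result of \cite{LV}, namely Theorem~1.1 there and its precise form
Theorem~5.1, is the case where (1)--(3) hold with $q=\frac{n^2}{2(n-2)}$ and the
Yamabe constant is positive. We use the numbering of the arXiv version of
\cite{LV}. No result of \cite{LV} or \cite{CLV} is used in the proof.

\subsection{The flow equation and notation}
We scale $g_0$ to have volume one and put
\[
d\mu:=d\Vol_{g_0},\quad N:=\frac{n+2}{n-2},\quad c_n:=\frac{4(n-1)}{n-2},\quad
p:=\frac n2,\quad \chi:=\frac n{n-2}.
\]
Thus $N+1=2\chi$ and $p+\chi=p\chi$. For $g=u^{N-1}g_0$ we have
\[
S=u^{-N}(S_0u-c_n\Delta_0u),\qquad d\Vol_g=u^{2\chi}d\mu,\qquad
\Delta_gf=u^{-2\chi}\operatorname{div}_{g_0}(u^2\nabla f),
\]
and \eqref{eq:YF} becomes
\begin{equation}\label{eq:u}
\partial_tu-(n-1)u^{1-N}\Delta_0u=\frac{n-2}4\left(\rho u-S_0u^{2-N}\right),
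\qquad u(0)=1.
\end{equation}
Unless a metric is indicated, gradients and the norms $\norm{\cdot}_s$ of $L^s(M)$
refer to $g_0$. The space $H^1(M)$ consists of all $f\in L^2(M)$ with
$|\nabla f|\in L^2(M)$.

\subsection{Admissibility and the initial curvature}

\begin{Def}\label{admissible}
A smooth Riemannian manifold $(M,g_0)$ is admissible if it has finite volume,
$C_c^\infty(M)$ is dense in $H^1(M)$, and there are $A_0,B_0>0$ with
\begin{equation}\label{eq:Sob}
\norm f_{2\chi}^2\leq A_0\norm{\nabla f}_2^2+B_0\norm f_2^2
\qquad\text{for all }f\in H^1(M).
\end{equation}
\end{Def}

Definition~1.2 of \cite{LV} also asks that finitely many interior balls cover $M$
up to arbitrarily small volume. This follows from finiteness of the volume, by
covering a large compact set. Admissibility is unchanged if $g_0$ is replaced by a
uniformly equivalent smooth metric. The standard examples are regular parts of
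compact stratified spaces, see \cite[\S2]{ACM}.

\begin{Assump}\label{A1}
$(M,g_0)$ is connected and admissible, $S_0\in L^q(M)$ with $q>p$, and
$m:=\norm{(S_0)_-}_\infty<\infty$.
\end{Assump}

\begin{Lem}\label{Poincare}
Under Assumption \ref{A1}, $\norm{f-\int_Mf\,d\mu}_2\leq C\norm{\nabla f}_2$ for
all $f\in H^1(M)$.
\end{Lem}

\begin{proof}
For compact $E\subset M$ we have
$\norm f_{L^2(M\setminus E)}\leq\mu(M\setminus E)^{1/n}\norm f_{2\chi}$. By
\eqref{eq:Sob} and Rellich's theorem on compact subdomains, $H^1(M)$ therefore
embeds compactly into $L^2(M)$. If the claim failed, a sequence with mean zero,
unit $L^2$-norm and gradients tending to zero would subconverge to a constant with
mean zero and unit norm. This is impossible.
\end{proof}

\subsection{Parabolic Schauder estimates}
Definition~1.4 of \cite{LV} postulates, for every $T>0$, a scale of Banach spaces
$X_k=C^{k,\alpha}(M\times[0,T])$ of continuous functions. We write
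$X_k(M)=C^{k,\alpha}(M)$ for the time-independent elements. As in \cite{LV}, it is
understood that the time slices of an element of $X_k$ lie in $X_k(M)$; this is
how the flow is restarted in the proof of Theorem~5.1 there. Let $e^{t\Delta_0}$ be
the heat semigroup of the Friedrichs Laplacian, and let
$\cH f(t):=\int_0^te^{(t-s)\Delta_0}f(s)\,ds$. We need only the following part of
the definition.\footnote{In particular, we avoid the inclusion
$X_1\subseteq C^1((0,T),H^1(M))$. Read literally, it conflicts with (c), as one
sees by applying $\cH$ to a step function of $t$. The properties listed here hold
for the usual parabolic H\"older spaces on a closed manifold.}

\begin{Assump}\label{A2}
$S_0\in X_1(M)$, and the following hold for every $T>0$.
\begin{enumerate}
\item[(a)] $1\in X_k$, $X_{k+1}\subseteq X_k$ and $X_2\cdot X_0\subseteq X_0$. If
$f\in X_k$ is bounded away from zero, then $f^{-1}\in X_k$.
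\item[(b)] There are continuous inclusions $X_0\subseteq C^0([0,T],L^2(M))$,
$X_1\subseteq C^0([0,T],H^1(M))$ and $X_2\subseteq L^\infty$. The operators
$\partial_t$ and $\Delta_0$ map $X_2$ to $X_0$.
\item[(c)] $\cH$ maps $X_0$ to $X_2$, and $L^\infty(M\times[0,T])$ to $X_1$.
\item[(d)] Let $a\in X_1$ with $\inf a>0$. For $F\in X_0$, the problem
$(\partial_t-a\Delta_0)w=F$, $w(0)=0$ has a solution $\cQ_aF\in X_2$. It lies in
$X_3$ if $a\in X_2$ and $F\in X_1$. For $f\in X_2(M)$, the problem
$(\partial_t-a\Delta_0)w=0$, $w(0)=f$ has a solution $\cR_af\in X_2$.
\end{enumerate}
\end{Assump}

This assumption is used only in \S\ref{sec:reg}.

\subsection{The strategy of the proof}
We solve the unnormalized flow on compact subdomains of $M$ with Dirichlet data,
as Ma and An \cite{MA} and Schulz \cite{Sch} do on complete manifolds. All
estimates then concern smooth functions, and the classical maximum principle
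applies. There is no need for a short-time theory on the singular space, for
restarting the flow, or for the truncated powers of the curvature used in
\cite{LV}.
\medskip

Two uniform estimates remain. The first is a lower bound on $u$. As in \cite{Br}
and \cite[Theorem 3.2]{LV}, it comes from the fact that $u$ is an elliptic
supersolution. We prove it with Moser's logarithmic substitution \cite{Mo} and
Stampacchia's truncation \cite{St}, in the differential form of
\cite[Ch.~II, \S5]{LU}.
\medskip

The second is the upper bound on the curvature, and this is the main
simplification. In \cite[\S4]{LV} it requires a uniform bound in
$L^{n^2/(2(n-2))}$, with a separate argument for $n=3$, then a parabolic Sobolev
inequality, and then Moser iteration. We consider instead the single quantity
$\int(S-K(t))_+^{n/2}\dV$. For $K=0$ its monotonicity is known from \cite{SS,Br}.
The cancellation responsible for this survives for every level $K(t)$, and if
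$K'=2K^2$ the quantity is forced to reach zero. Replacing iteration by a
time-dependent truncation level is an idea used by Ouyang and Silvestre \cite{OS}
for the Boltzmann equation. We are not aware of an earlier application to the
Yamabe flow.

\section{The approximating flows and a lower curvature bound}\label{sec:approx}

Sections \ref{sec:approx}--\ref{sec:upper} use only Assumption \ref{A1}. Fix a
relatively compact smooth domain $\Omega\subset M$, allowing $\Omega=M$ if $M$ is
closed. Fix $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$, and put
$V:=\eta S_0$ and $L:=V-c_n\Delta_0$. Consider
\begin{equation}\label{eq:Dir}
\partial_tu=-\frac{n-2}4\,u^{1-N}Lu\ \text{ in }\Omega,\qquad
u=1\ \text{ at }t=0\text{ and on }\partial\Omega.
\end{equation}
The compatibility conditions of all orders hold, because $V$ vanishes near
$\partial\Omega$. We quote two facts from the classical theory of uniformly
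parabolic equations with smooth data on compact domains, see
\cite[Theorems V.6.1, III.10.1, IV.10.1]{LSU}. Their use for the Yamabe flow on
subdomains of a manifold is explained in \cite[\S1]{Sch}.

\begin{enumerate}
\item[(P1)] Problem \eqref{eq:Dir} has a smooth positive solution on
$\overline\Omega\times[0,T_\Omega)$ for a maximal $T_\Omega\in(0,\infty]$. If
$T_\Omega<\infty$, then $u$ or $u^{-1}$ is unbounded.
\item[(P2)] Let $U\subset\Omega$ be open with $\eta=1$ on $U$, and let
$\Lambda^{-1}\leq u\leq\Lambda$ on $U\times[0,T]$. On a given compact subset of
$U\times[0,T]$, each derivative of $u$ is bounded in terms of its order, $U$, $T$,
$\Lambda$ and $g_0$.
\end{enumerate}

These facts serve only to produce approximate solutions and to extract a limit.
Their constants do not enter our estimates. We extend $u$ by $1$ outside $\Omega$
and set
\[
g:=u^{N-1}g_0,\qquad R:=u^{-N}Lu\ \text{ on }\overline\Omega,\qquad
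v(t):=\int_Mu^{2\chi}d\mu.
\]
Where $\eta=1$, the function $R$ is the scalar curvature of $g$. On
$\overline\Omega$ we have
\begin{equation}\label{eq:evol}
\partial_tu=-\frac{n-2}4Ru,\qquad \partial_tg=-Rg,\qquad
\partial_t\,d\Vol_g=-pR\dV.
\end{equation}
In particular $R=0$ on $\partial\Omega$. Also $R(0)=V$.

\begin{Lem}\label{lower}
The function $R$ satisfies
\begin{equation}\label{eq:R}
\partial_tR=(n-1)\Delta_gR+R^2,
\end{equation}
and we have
\begin{equation}\label{eq:easy}
R\geq-\frac m{1+mt},\qquad u^{N-1}\leq1+mt.
\end{equation}
If $S_0\leq\Lambda$ for some $\Lambda>0$, then $R\leq2\Lambda$ for
$t\leq\frac1{2\Lambda}$.
\end{Lem}

\begin{proof}
The product rule gives $u^{-N}L(uf)=Rf-c_n\Delta_gf$. Hence, by \eqref{eq:evol},
\[
\partial_tR=\frac{n+2}4R^2-\frac{n-2}4\,u^{-N}L(uR)=R^2+(n-1)\Delta_gR.
\]
The bounds on $R$ follow from the maximum principle, by comparison with the
solutions $-\frac m{1+mt}$ and $\frac\Lambda{1-\Lambda t}$ of $k'=k^2$. The bound
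on $u$ follows by integrating $\partial_t\log u^{N-1}=-R$.
\end{proof}

\section{Uniform bounds on the conformal factor}\label{sec:u}

In this section and the next we fix $T,\delta>0$ and consider times $t\leq T$,
$t<T_\Omega$, up to which
\begin{equation}\label{eq:delta}
v\geq\delta.
\end{equation}
The letters $c,C$ denote positive constants that depend only on $(M,g_0)$, $q$,
$T$ and $\delta$. They do not depend on $\Omega$ or $\eta$.

\begin{Prop}\label{ulower}
Under \eqref{eq:delta} we have $u\geq c$.
\end{Prop}

\begin{proof}
Fix $t$. By \eqref{eq:easy}, $Lu=Ru^N\geq-mu$. So $f:=-\log u$ vanishes on
$\partial\Omega$ and satisfies
\begin{equation}\label{eq:log}
-\Delta_0f+|\nabla f|^2=\frac{\Delta_0u}u\leq P:=\frac{|S_0|+m}{c_n}\in L^q(M).
\end{equation}
Testing with $1-e^{-f_+}$ gives $\norm{\nabla f_+}_2^2\leq\norm P_1$. By
\eqref{eq:delta} and the upper bound on $u$, the set $\{u^{2\chi}>\delta/2\}$ has
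measure at least $c$, and on this set $f_+\leq C$. Lemma \ref{Poincare} therefore
bounds the mean of $f_+$, and gives $\norm{f_+}_2\leq C$.

Let $E_k:=\{f>k\}$. By Chebyshev's inequality, there is $k_0\in(0,C]$ with
$B_0\,\mu(E_{k_0})^{2/n}\leq\frac12$. For $k\geq k_0$ put $w:=(f-k)_+$. Since
$\norm w_2^2\leq\mu(E_k)^{2/n}\norm w_{2\chi}^2$, the last term of \eqref{eq:Sob}
can be absorbed. Testing \eqref{eq:log} with $w$, we obtain
\[
\norm w_{2\chi}^2\leq2A_0\norm{\nabla w}_2^2\leq2A_0\int_MPw\,d\mu
\leq C\norm w_{2\chi}\,\mu(E_k)^{1-\frac1q-\frac1{2\chi}}.
\]
With $\gamma:=\frac2n-\frac1q>0$, it follows that
\[
\Phi(k):=\int_M(f-k)_+\,d\mu\leq\norm w_{2\chi}\,\mu(E_k)^{1-\frac1{2\chi}}
\leq C\mu(E_k)^{1+\gamma}.
\]
Now $\Phi$ is Lipschitz, and $\Phi'(k)=-\mu(E_k)$ almost everywhere. Hence
$(\Phi^{\gamma/(1+\gamma)})'\leq-c$ for $k\geq k_0$, as long as $\Phi>0$. Since
$\Phi(k_0)\leq C$, the function $\Phi$ vanishes at some $k\leq C$. Thus $f\leq C$.
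\end{proof}

The metrics $g$ and $g_0$ are now uniformly equivalent, so \eqref{eq:Sob} gives
the following.

\begin{Cor}\label{gSob}
Under \eqref{eq:delta}, every $\phi\in H^1_0(\Omega)$ satisfies
\[
\Bigl(\int_\Omega|\phi|^{2\chi}\dV\Bigr)^{1/\chi}
\leq C\int_\Omega\bigl(|\nabla\phi|_g^2+\phi^2\bigr)\dV.
\]
\end{Cor}

\section{Upper bound on the curvature by a moving level}\label{sec:upper}

The goal of this section is the following estimate.

\begin{Thm}\label{Rupper}
Under \eqref{eq:delta} we have $R\leq C/t$.
\end{Thm}

For a $C^1$-function $K=K(t)\geq0$, put $w:=(R-K)_+$ and
\[
y:=\int_\Omega w^p\dV,\qquad I:=\int_\Omega w^{p-1}\dV,\qquad
D:=\Bigl(\int_\Omega w^{p\chi}\dV\Bigr)^{1/\chi}.
\]
The next lemma does not require \eqref{eq:delta}.

\begin{Lem}\label{identity}
We have $w^{p/2}\in H^1_0(\Omega)$ and, with $\kappa:=4(n-1)(p-1)/p$,
\begin{equation}\label{eq:id}
y'+\kappa\int_\Omega|\nabla w^{p/2}|_g^2\dV=pKy+p(K^2-K')I.
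\end{equation}
In particular, taking $K=0$,
\begin{equation}\label{eq:mono}
\int_\Omega R_+^p\dV+\kappa\int_0^t\!\!\int_\Omega|\nabla R_+^{p/2}|_g^2\dV\,dt'
\leq\norm{S_0}_p^p.
\end{equation}
\end{Lem}

\begin{proof}
Since $p>1$, the function $y$ is $C^1$. By \eqref{eq:evol} and \eqref{eq:R},
\[
y'=p\int_\Omega w^{p-1}\bigl((n-1)\Delta_gR+R^2-wR-K'\bigr)\dV.
\]
Where $w>0$ we have $R^2-wR=KR=Kw+K^2$. As $w$ vanishes on $\partial\Omega$,
integrating the Laplacian by parts gives \eqref{eq:id}. To justify this also for
$n=3$, integrate against the Lipschitz function
$(w+\varepsilon)^{p-1}-\varepsilon^{p-1}$ and let $\varepsilon\downarrow0$ by
monotone convergence. The same computation shows that the functions
$(w+\varepsilon)^{p/2}-\varepsilon^{p/2}$ are bounded in $H^1_0(\Omega)$, so
$w^{p/2}\in H^1_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rupper}]
Suppose that \eqref{eq:delta} holds on $[0,t_1]$, where $0<t_1\leq T$. Let $D_0$
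denote the quantity $D$ for $K=0$. Corollary \ref{gSob} and \eqref{eq:mono} give
\begin{equation}\label{eq:D0}
\int_0^{t_1}D_0\,dt\leq C_0.
\end{equation}
For a number $\theta\in(0,1]$ to be chosen, take the level
\[
K(t):=\frac1{2\bigl((1+\theta)t_1-t\bigr)},\qquad 0\leq t\leq t_1.
\]
Then $K'=2K^2$ and $K\geq\frac1{4T}$. So \eqref{eq:id} and Corollary \ref{gSob}
yield
\[
y'+cD+pK^2I\leq CKy.
\]
We have $w^p=(w^{p-1})^{\frac\chi{\chi+1}}(w^{p\chi})^{\frac1{\chi+1}}$ and
$\frac{\chi+1}\chi=2-\frac2n$. H\"older's inequality thus gives
$y^{2-2/n}\leq ID$, and therefore
\[
cD+pK^2I\geq2K\sqrt{cp\,ID}\geq2\sqrt{cp}\,K\,y^{1-1/n}.
\]
Put $z:=y^{1/n}$, and use $s:=\int_0^tK$ as the time variable. It runs over
$[0,s_1]$, where $s_1=\frac12\log(1+\theta^{-1})$. We have shown that
$dz/ds\leq-c+Cz$ wherever $z>0$. Hence there are constants $\varepsilon,c_1>0$,
independent of $\theta$ and $t_1$, such that
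\begin{equation}\label{eq:ode}
\frac{dz}{ds}\leq-c_1\qquad\text{whenever }0<z<\varepsilon.
\end{equation}

It remains to see that $z$ does become smaller than $\varepsilon$. Where $w>0$,
both $w$ and $K$ are at most $R$. So $K^\chi w^p\leq R_+^{p+\chi}=R_+^{p\chi}$.
Integrating over $\Omega$ gives $Kz^{n-2}=Ky^{1/\chi}\leq D_0$, and by
\eqref{eq:D0},
\begin{equation}\label{eq:small}
\int_0^{s_1}z^{n-2}\,ds\leq C_0.
\end{equation}
Choose $\theta$ such that $s_1=C_0\varepsilon^{2-n}+1+\varepsilon/c_1$. By
\eqref{eq:small}, $z(s_0)<\varepsilon$ for some
$s_0\leq C_0\varepsilon^{2-n}+1$. By \eqref{eq:ode}, the continuous function $z$
then decreases to zero within time $\varepsilon/c_1$, and stays there. Thus
$z(s_1)=0$, which means
\[
R(\cdot,t_1)\leq K(t_1)=\frac1{2\theta t_1}.
\]
Since $\theta$ depends only on $C_0$, $\varepsilon$, $c_1$ and $n$, the theorem
follows.
\end{proof}

\section{Long-time existence and regularity of the normalized flow}

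\subsection{Existence for all time}
In this subsection we use Assumption \ref{A1}.

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Exhaust $M$ by domains $\Omega_j$ as in \S\ref{sec:approx}, and choose cutoffs
$\eta_j$ equal to $1$ on $\Omega_{j-1}$. For closed $M$, take $\Omega_j=M$. Let
$u_j,g_j,R_j,v_j$ be the corresponding objects, and put $r_j:=v_j^{2/n}$.
By \eqref{eq:evol},
\[
r_j'=-v_j^{\frac2n-1}\int_{\Omega_j}R_j\,d\Vol_{g_j}.
\]
So H\"older's inequality, \eqref{eq:mono} and \eqref{eq:easy} give
\begin{equation}\label{eq:Lip}
-\norm{S_0}_p\leq r_j'\leq m,\qquad r_j(0)=1.
\end{equation}
If $T_{\Omega_j}<\infty$, then $r_j\to0$ at that time, by (P1), \eqref{eq:easy}
and Proposition \ref{ulower}. In that case we extend $r_j$ by zero. After passing
to a subsequence, $r_j$ converges locally uniformly on $[0,\infty)$ to a Lipschitz
function $r$. Let $T^*\in(0,\infty]$ be the first zero of $r$, with $T^*=\infty$
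if there is none.
\medskip

For each $T<T^*$, condition \eqref{eq:delta} holds on $[0,T]$ for all large $j$,
with one $\delta>0$. By \eqref{eq:easy}, \eqref{eq:mono}, Proposition \ref{ulower}
and Theorem \ref{Rupper}, on this interval
\begin{equation}\label{eq:all}
c\leq u_j\leq C,\qquad -m\leq R_j\leq C/t,\qquad
\norm{R_j}_{L^p(\Omega_j)}\leq C.
\end{equation}
Testing $Lu_j=R_ju_j^N$ with $u_j-1$ also gives $\norm{\nabla u_j}_2\leq C$. By
(P2), a subsequence of $u_j$ converges smoothly on compact subsets of
$M\times[0,T^*)$. The limit defines metrics $\hat g=\hat u^{N-1}g_0$ with scalar
curvature $\hat S=\lim R_j$, and
\[
\partial_t\hat g=-\hat S\hat g,\qquad \hat g(0)=g_0.
\]
All the bounds pass to the limit, and $\Vol_{\hat g}(M)=r^{n/2}$ by bounded
convergence. Since $\hat S$ is continuous and bounded in $L^p$ with $p>1$, the
integral $\int_M\hat S\,d\Vol_{\hat g}$ is continuous in $t$ by Vitali's theorem.
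Integrating $\partial_t\,d\Vol_{\hat g}=-p\hat S\,d\Vol_{\hat g}$ shows that $r$
is $C^1$ on $[0,T^*)$, with
\[
r'=-r^{1-\frac n2}\int_M\hat S\,d\Vol_{\hat g}.
\]

Now normalize by setting
\[
\tau(t):=\int_0^t\frac{dt'}{r(t')},\qquad g(\tau(t)):=\frac{\hat g(t)}{r(t)}.
\]
Then $g$ has volume one, scalar curvature $S=r\hat S$ and average scalar curvature
$\rho=-r'$. Hence $\partial_\tau g=-(r\hat S+r')g=-(S-\rho)g$, which is
\eqref{eq:YF}. By \eqref{eq:Lip}, we have $r(t)\leq\norm{S_0}_p(T^*-t)$ if
$T^*<\infty$, and $r(t)\leq1+mt$ in any case. Therefore $\tau\to\infty$ as
$t\to T^*$, and the normalized flow exists for all $\tau\geq0$.

On a bounded $\tau$-interval, $r$ lies between positive constants, so $t$ and
$\tau$ are comparable. Thus \eqref{eq:main} follows from the bounds above. Each
$g(\tau)$ is smooth and uniformly equivalent to $g_0$, hence admissible.
\end{proof}

\begin{Rem}
If the Yamabe constant is nonnegative, this is the only flow for which $u^{\pm1}$
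and $\norm u_{H^1}$ are bounded on finite time intervals. In particular it extends
the short-time solution of \cite{LV}. To see this, undo the normalization and use
Oleinik's test function, cf.\ \cite[Ch.~5]{Va}. For two unnormalized solutions
$u_1,u_2$, put $W:=\int_0^t(u_1-u_2)$. Then
$u_1^N-u_2^N=-\frac{n+2}4(S_0-c_n\Delta_0)W$, and pairing with $\partial_tW$ gives
\[
\int_0^t\!\!\int_M(u_1^N-u_2^N)(u_1-u_2)\,d\mu\,dt'
+\frac{n+2}8\int_M\bigl(c_n|\nabla W|^2+S_0W^2\bigr)d\mu=0.
\]
Both terms are nonnegative, so $u_1=u_2$.
\end{Rem}

\subsection{H\"older regularity}\label{sec:reg}
We now add Assumption \ref{A2}, fix $T$, and write $t$ again for the normalized
time. The following lemma is obvious for the usual H\"older spaces. We prove it
because the spaces $X_k$ are given only by axioms.

\begin{Lem}\label{formal}\
\begin{enumerate}
\item[(i)] $X_k\cap L^\infty$ is an algebra. If $f$ belongs to it and $\inf f>0$,
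then so does $f^s$ for every real $s$.
\item[(ii)] Every $a\in X_1(M)$ with $\inf a>0$ is bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Give $\mathcal A:=X_k\cap L^\infty$ the sum of the two norms. If
$f\in\mathcal A$ and $\inf f>0$, then (a) and Hua's identity
$f^2+f=(f^{-1}-(f+1)^{-1})^{-1}$ show that $f^2\in\mathcal A$. Adding constants and
polarizing, we see that $\mathcal A$ is an algebra. Multiplication is continuous by
the closed graph and uniform boundedness theorems. For complex
$\lambda\notin[\inf f,\sup f]$, the function $|f-\lambda|^2$ is invertible in
$\mathcal A$ by (a). So the spectrum of $f$ lies in $[\inf f,\sup f]$, and the
holomorphic functional calculus gives $f^s\in\mathcal A$.

(ii) Let $h\in X_0(M)$. Since $t=\cH1\in X_2$, we have $th\in X_0$. So
$W:=\cH(th)$ and $\partial_tW=\cH h$ both lie in $X_2$. Evaluating
$(\partial_t-\Delta_0)W=th$ at time $T$ gives
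\[
Th=f_1-\Delta_0f_2\qquad\text{with }f_1,f_2\in X_2(M).
\]
Here $af_1\in X_0(M)$ by (a), and
$a\Delta_0f_2=\partial_t(\cR_af_2)|_{t=0}\in X_0(M)$ by (d) and (b). Thus
multiplication by $a$ preserves $X_0(M)$. By the closed graph theorem it has a
finite operator norm $\lambda$. Applying its powers to the function $1$ gives
$\norm{a^k}_2\leq C\lambda^k$ for all $k$. Hence $a\leq\lambda$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
By Lemma \ref{formal}(ii), applied to $S_0+m+1$, the function $S_0$ is bounded.
The last statement of Lemma \ref{lower} then bounds $S$ for small times, and
\eqref{eq:main} bounds it on the rest of $[0,T]$. Consequently
\[
\partial_tu=-\tfrac{n-2}4(S-\rho)u\qquad\text{and}\qquad
\Delta_0u=c_n^{-1}(S_0u-Su^N)
\]
are bounded and continuous on $M\times[0,T]$. So $u$ belongs to the class
\[
\mathcal W:=\bigl\{w\in C^1([0,T],L^2):\ w(t)\in H^1,\
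\Delta_0w\in C^0([0,T],L^2)\bigr\},
\]
which contains $X_2$ by (b). Since $C_c^\infty(M)$ is dense in $H^1(M)$, every
$w\in\mathcal W$ takes values in the domain of the Friedrichs Laplacian. Hence
Duhamel's formula holds for $w$, and
\begin{equation}\label{eq:energy}
\frac d{dt}\norm{\nabla w}_2^2=-2\int_M\Delta_0w\;\partial_tw\,d\mu.
\end{equation}
In particular $\rho=\int_M(c_n|\nabla u|^2+S_0u^2)\,d\mu$ is $C^1$. By (c),
\[
u=1+\cH(\partial_tu-\Delta_0u)\in X_1,\qquad \rho=\rho(0)+\cH\rho'\in X_1.
\]
By Lemma \ref{formal}(i), the coefficient $a:=(n-1)u^{1-N}$ and the right hand side
$F$ of \eqref{eq:u} lie in $X_1$. The difference $w:=u-1-\cQ_aF\in\mathcal W$
solves $\partial_tw=a\Delta_0w$ with $w(0)=0$. By \eqref{eq:energy},
$\norm{\nabla w}_2$ does not increase. So $\nabla w=0$, hence $\partial_tw=0$, and
$w=0$. Thus $u=1+\cQ_aF\in X_2$. Now Lemma \ref{formal}(i) gives $a\in X_2$, and
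(d) gives $u\in X_3$.
\end{proof}

\section{Further remarks and open problems}

The constants in \eqref{eq:main} depend on $T$, so the argument does not address
convergence as $t\to\infty$. For convergence results and a non-convergent example,
see \cite{CLV}. The strict inequality $q>\frac n2$ was used only for the lower
bound on $u$. The proof of Theorem \ref{Rupper} needs just $S_0\in L^{n/2}(M)$ and
the Sobolev inequality of Corollary \ref{gSob}. It would be interesting to know
whether such a Sobolev inequality persists along the flow when $q=\frac n2$.

\end{document}
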